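\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\G}{\mathcal G}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}

\title{Sharp low temperature convergence of the Fleming-Viot process with hard killing in a general energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fleming-Viot process of $N$ overdamped Langevin diffusions at temperature $\ep$, killed at the boundary of a domain which may contain any number of wells and need not be metastable. We determine the exponential order of its mixing time, simultaneously for all $N$ above a constant independent of $\ep$. It is $e^{h_2/\ep}+e^{\Gamma/\ep}/N$, with explicit $h_2$ and $\Gamma$. For the same $N$, its equilibrium approximates the quasi-stationary distribution with bounds uniform in $\ep$. With too few particles the process may settle in a wrong well. When the wells are separated, we identify this well and the critical number of particles.
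\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain and $U$ a smooth potential. We consider, at a small temperature $\ep>0$, the diffusion
\begin{equation}\label{sde}
\dd X_t=-\nabla U(X_t)\dd t+\sqrt{2\ep}\,\dd B_t,
\end{equation}
killed at its first exit time $\tau$ from $D$. The law of $X_t$ given $\tau>t$ converges to the unique quasi-stationary distribution (QSD) $\nu$, see \cite{LLLP}. Several algorithms of molecular dynamics need samples from $\nu$, and obtain them from the Fleming-Viot (FV) process $\X=(X^1,\dots,X^N)$. Its $N\geqslant2$ particles follow \eqref{sde} independently, and a particle that hits $\partial D$ jumps at once onto one of the others, chosen uniformly.

Journel and Monmarch\'e \cite{JM} proved that the FV process converges at a rate independent of $N$ when $D$ is metastable, that is, when the diffusion mixes in $D$ long before it is killed. Deaths are then a small perturbation. A domain with several wells is often not of this kind. The QSD may sit in a well that carries almost no Gibbs mass, and the particles have to find it by dying elsewhere. The practical question is how many particles and how much time this takes when $\ep$ is small.

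The present work answers this question, on the exponential scale, for a generic landscape. Theorem~\ref{thm1} gives matching upper and lower bounds on the mixing time, jointly in $N$ and $\ep$. Theorem~\ref{thm2} shows that a number of particles independent of the temperature is enough to sample $\nu$. Theorem~\ref{thm3} describes what happens with fewer particles.

We state these results in Section~\ref{main} and compare them with the literature in Section~\ref{related}. Section~\ref{prelim} collects estimates on one particle and on the population. Theorems~\ref{thm1} and~\ref{thm2} are proven in Section~\ref{proofs}, and Theorem~\ref{thm3} in Section~\ref{selection}.

\subsection{Main results}\label{main}

For $x\in\overline D$ and $F\subset\overline D$, let $\Phi(x,F)$ be the infimum of $\max_\gamma U$ over the paths $\gamma$ from $x$ to $F$ in $\overline D$. Let $\mathcal M$ be the set of local minima of $U$ in $D$. The \emph{exit barrier} and the \emph{depth} of $m\in\mathcal M$ are
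\begin{align*}
H(m)&=\Phi(m,\partial D)-U(m),\\
h(m)&=\Phi\big(m,\partial D\cup\{m'\in\mathcal M:U(m')<U(m)\}\big)-U(m).
\end{align*}

\begin{assu}\label{A1}\leavevmode
\begin{itemize}
\item $D$ is open, bounded and connected, with smooth boundary.
\item $U$ is smooth on $\R^d$, has finitely many critical points in $D$, and its outward normal derivative is positive on $\partial D$.
\item The functions $U$ and $h$ are one-to-one on $\mathcal M$.
\end{itemize}
\end{assu}

No separation between mixing and killing times is assumed. We number the minima $m_1,\dots,m_n$ so that their depths satisfy $h_1>\dots>h_n$, and set $h_{n+1}=0$. The QSD concentrates at $m_1$, which need not be the global minimum. Let
\[
V(x,y)=\inf\Big\{\frac14\int_0^s|\dot\gamma+\nabla U(\gamma)|^2\ :\ s>0,\ \gamma:[0,s]\to\overline D,\ \gamma_0=x,\ \gamma_s=y\Big\}
\]
be the quasi-potential, and $V(x,\partial D)=\min_{y\in\partial D}V(x,y)$. For $m,m'\in\mathcal M$, set
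\begin{equation}\label{rho}
\rho(m,m')=\min\sum_{k=1}^r\big(V(z_{k-1},z_k)-H(z_{k-1})\big)_+,
\end{equation}
the minimum being over finite sequences $m=z_0,\dots,z_r=m'$ in $\mathcal M$. Finally, let
\[
\rho_j=\min_{l<j}\rho(m_j,m_l),\qquad \Gamma=\max_{2\leqslant j\leqslant n}(h_j+\rho_j),\qquad
T=e^{h_2/\ep}+\frac{e^{\Gamma/\ep}}{N},
\]
with $\Gamma=0$ if $n=1$. We shall see that $e^{-\rho_j/\ep}$ is the order of the probability that a particle started at $m_j$ reaches a deeper well before it dies.

The FV process does not explode and has a unique invariant law $\nu^N$, see \cite{GK,V11}. We write $P^N_t$ for its semigroup, $\nu^{N,k}$ for the law of the first $k$ particles under $\nu^N$, and $\pi^N(\x)=N^{-1}\sum_i\delta_{x_i}$. Total variation distances are normalized to be at most $1$.

\begin{thm}\label{thm1}
Under Assumption~\ref{A1}, there is $N_0$, depending only on $D$ and $U$, with the following property. For every $\delta>0$ there is $\ep_0>0$ such that, for all $\ep\leqslant\ep_0$ and all $N\geqslant N_0$:
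\begin{enumerate}
\item for all $\x\in D^N$ and $t\geqslant0$,
\[
\|\delta_\x P^N_t-\nu^N\|_{TV}\leqslant N\exp\Big(-\frac{t}{e^{\delta/\ep}\,T}\Big);
\]
\item there is an initial condition for which $\|\mathrm{Law}(X^1_t)-\nu^{N,1}\|_{TV}\geqslant1-\delta$ for all $t\leqslant e^{-\delta/\ep}\,T$.
\end{enumerate}
\end{thm}

In particular, if $N\geqslant N_0$ and $\ep\ln N\to\kappa\in[0,\infty)$, the total variation mixing time satisfies
\[
\ep\ln t_{\mathrm{mix}}\longrightarrow\max(h_2,\Gamma-\kappa).
\]
The first term of $T$ is the relaxation time of the conditioned diffusion. The second one is invisible in the mean-field limit. The population moves from well to deeper well. It waits at $m_j$ for a time $e^{(h_j+\rho_j)/\ep}/N$ until one particle has crossed, and the others then join this particle by dying. Hence adding particles gives a linear speed-up until $N\approx e^{(\Gamma-h_2)/\ep}$, and no exponential gain beyond. The total cost $Nt_{\mathrm{mix}}$ is never of smaller exponential order than $e^{\Gamma/\ep}$.

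\begin{thm}\label{thm2}
Under Assumption~\ref{A1}, there are $c,\ep_0>0$ such that, for all $\ep\leqslant\ep_0$, $N\geqslant N_0$, $k\leqslant N$ and bounded measurable $f$,
\[
\|\nu^{N,k}-\nu^{\otimes k}\|_{TV}\leqslant ke^{-c/\ep},\qquad
\int\big|\pi^N(\x)(f)-\nu(f)\big|\,\nu^N(\dd\x)\leqslant\frac{10\|f\|_\infty}{\sqrt N}.
\]
\end{thm}

The condition $N\geqslant N_0$ cannot be dropped, and $N_0$ cannot be universal. Our last result shows this for landscapes in which each well leaks through the boundary before it communicates with another one.

\begin{assu}\label{A2}
$\Phi(m,m')>\Phi(m,\partial D)$ for all distinct $m,m'\in\mathcal M$.
\end{assu}

\begin{thm}\label{thm3}
Under Assumptions~\ref{A1} and~\ref{A2}, fix $N\geqslant N_1:=2+h_n^{-1}\max_{m,m'}\rho(m,m')$ and set
\[
E(m)=U(m)-(N-1)h(m).
\]
Let $B_j$ be the neighborhood of $m_j$ defined in \eqref{sets}. As $\ep\to0$,
\[
\nu^N\Big(\bigcup_jB_j^N\Big)\to1\qquad\text{and}\qquad
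\ep\ln\nu^N(B_j^N)\to\min_{\mathcal M}E-E(m_j).
\]
\end{thm}

Thus $\nu^N$ behaves like a Gibbs measure for the energy $E$, which interpolates between the non-killed process ($N=1$) and the QSD ($N=\infty$). For $N\geqslant N_1$, the FV process selects the well of the QSD if $N>N_*$, and other wells if $N<N_*$, where
\[
N_*=1+\max_{j\geqslant2}\frac{U(m_1)-U(m_j)}{h_1-h_j}.
\]
For a double well with $U(m_1)>U(m_2)$, letting $h_1-h_2\to0$ makes $N_*$ arbitrarily large while $N_1$ stays bounded. We expect the minimizer of $U-(N-1)H$ to be selected for every $N\geqslant2$ and without Assumption~\ref{A2}, but we do not prove this.

\begin{rem}
Normalize $\min_DU=0$, and let $U_0=\min_{\partial D}U$ and $c^*=\sup_{x,y}[\Phi(x,y)-U(x)-U(y)]$. In \cite{JM}, a relaxation time $e^{a/\ep}$ with $c^*<a<U_0$ is obtained under an additional hypothesis on the stochastic flow. The authors suggest that $c^*<U_0$ might suffice.

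Suppose first that $D$ is a component of $\{U<U_0\}$. Then Lemma~\ref{land}(b) below gives $\rho\equiv0$, so that $\Gamma=h_2=c^*$. Theorem~\ref{thm1} thus confirms the suggestion in this case, under Assumption~\ref{A1} and for $N\geqslant N_0$.

In general the suggestion is false. Let $D$ be $(0,L)\times(-1,1)$ with rounded corners, and $U(x,y)=u(x)+\omega(x)y^2$. From left to right, let $u$ descend from $3$, have six minima at height $2$, each followed by a maximum at height $2.3$, then a minimum at height $0$, and climb back to $3$. Take $\omega=0.1$ until $u$ leaves the first well through the level $2.1$, $\omega=0.05$ from the first maximum to the last, and $\omega=1$ once $u$ has fallen below $2$, with monotone interpolations. Then $c^*=0.3$ and $U_0=1$. The exit barrier is $0.1$ for the first well, $0.05$ for the next five, and $1$ for the last. To go from the first well to the only deeper one, a path must climb the last five maxima, at a cost at least $0.3$ each, while each term of \eqref{rho} involved is discounted by at most $0.1$. Hence $\Gamma\geqslant1.1$. After a small perturbation enforcing Assumption~\ref{A1}, we still have $c^*<U_0<\Gamma$, and $N_0$ particles need much more time than $e^{U_0/\ep}$ to mix.
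\end{rem}

\subsection{Related works}\label{related}

The approximation of a QSD by the FV process goes back to Burdzy, Ho{\l}yst and March \cite{BHM}. A finite time error bound of order $N^{-1/2}$ is due to Villemonais \cite{V14}. Time-uniform bounds are given by Journel and Rousset \cite{JR} for soft killing, and by Cox, Horton and Villemonais \cite{CHV} for hard killing in a related model. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} recently obtained a time-uniform weak error of order $1/N$ for killed Brownian motions. These works fix the underlying process and let $N$ grow. To our knowledge, \cite{JM} is the only result on the mixing time of the hard killed FV process that follows the temperature, and it is the starting point of the present work. We borrow from \cite{JM}, and from \cite{CT}, the idea of coupling particles with the same label and counting the uncoupled pairs. Lemma~\ref{bdry} is a variant of an estimate of \cite{JM}.

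Non-metastable systems were considered by Journel, Leli\`evre and Reygner \cite{JLR}, on a discrete space with large killing rates. They show that the particles condense on one site and compute the jump rates of the condensate. The factor $N-1$ in Theorem~\ref{thm3} has the same origin as in their fixation probabilities, and a Gibbs form for the equilibrium of a Moran model with rare mutations is classical in population genetics \cite{SH}. For $N=2$, Kwa\'snicki \cite{K} found the exact invariant law, in terms of the Green function. Lin and Lu \cite{LL} show that an exact balance property of the two-particle system is lost for $N\geqslant3$, whereas Theorem~\ref{thm3} rests on a balance that holds on the exponential scale. The mechanism behind $\Gamma$ is related to the crossing of fitness valleys in adaptive dynamics \cite{BCS,EK} and to ``go with the winners'' algorithms \cite{AV}.

For a single particle, the small Dirichlet eigenvalues and the concentration of the QSD are well understood \cite{HN,DLLN}. The estimates of Section~\ref{one} are of a classical kind, and rely on \cite{FW} and on the path argument of \cite{HKS}.

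\section{Preliminary results}\label{prelim}

Assumption~\ref{A1} is in force from now on. Unless stated otherwise, the constants $c,C>0$ depend only on $D$ and $U$, and they may change from line to line. All statements hold for $\ep$ small enough. Outside Section~\ref{selection}, the threshold on $\ep$ never depends on $N$ or on the initial condition. We write $\mathcal L=\ep\Delta-\nabla U\cdot\nabla$, $\mu=e^{-U/\ep}\dd x$, $P_t$ for the killed semigroup, and $\tau_F$ for the hitting time of $F$.

\subsection{The landscape}

For $0<u\leqslant h_l$, the \emph{valley} $W_l(u)$ is the component of $\{U<U(m_l)+u\}\cap\overline D$ that contains $m_l$. By definition of $h_l$, it does not meet $\partial D$, and $m_l$ is the only minimizer of $U$ on its closure. For a given $u$, the valleys are therefore pairwise disjoint. With $g=\min_j(h_j-h_{j+1})$, set
\begin{equation}\label{sets}
B_l=W_l(g/4),\qquad G_j=\bigcup_{l\leqslant j}B_l,\qquad A_j=\bigcup_{l\leqslant j}\overline{W_l(h_j-g/2)}.
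\end{equation}
We also use small closed balls $b_l\subset B_l$ centered at $m_l$, with a radius independent of $\ep$, and we set $b^j=\bigcup_{l\leqslant j}b_l$. A time $t$ is said to be \emph{of scale $j$} if, for some fixed $s>h_{j+1}$,
\[
e^{s/\ep}\leqslant t\leqslant e^{(h_{j+1}+g/4)/\ep}.
\]
The threshold on $\ep$ may depend on $s$, but the constants $c,C$ will not.

The identity $|\dot\gamma+\nabla U|^2=|\dot\gamma-\nabla U|^2+4\dot\gamma\cdot\nabla U$ gives
\begin{equation}\label{sym}
U(x)+V(x,y)=U(y)+V(y,x)\geqslant\Phi(x,y).
\end{equation}
Moreover $V$ satisfies the triangle inequality, and $V(x,y)\leqslant C|x-y|$.

\begin{lem}\label{land}
(a) For $x\in\overline D$ and $j\leqslant n$, $\Phi(x,\partial D\cup\{m_1,\dots,m_j\})\leqslant U(x)+h_{j+1}$.

(b) Let $m\in\mathcal M$, and let $F$ be $\partial D$ or another local minimum. Then
\[
\Phi(m,F)=\min\max_k\big[U(z_{k-1})+V(z_{k-1},z_k)\big],
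\]
the minimum being over sequences $m=z_0,\dots,z_r=F$ with $z_1,\dots,z_{r-1}\in\mathcal M$.
\end{lem}

\begin{proof}
(a) Let $u>U(x)+h_{j+1}$ and consider the component of $x$ in $\{U<u\}\cap\overline D$. If it does not meet $\partial D$, its lowest point is a local minimum of depth at least $u-U(x)>h_{j+1}$.

(b) The left-hand side is at most the right-hand side by \eqref{sym}. For the converse, note that each $x\in\overline D$ satisfies $V(x,\omega(x))=0$ for some $\omega(x)\in\mathcal M$. Indeed, the gradient flow stays in $\overline D$ and converges to a critical point. If this point is not a local minimum, we move to a lower point at an arbitrarily small cost and start again, finitely many times. Now take closely spaced points $x_k$ on an almost optimal path from $m$ to $F$, and let $z_k=\omega(x_k)$. By \eqref{sym},
\[
U(z_k)+V(z_k,z_{k+1})\leqslant U(x_k)+V(x_k,x_{k+1}).
\]
If the last point $x_r$ is on $\partial D$, then also $U(z_r)+V(z_r,\partial D)\leqslant U(x_r)$.
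\end{proof}

\subsection{Estimates for one particle}\label{one}

Rescaling space and time by $\ep$ turns \eqref{sde} into a Brownian motion with bounded drift. So the transition density at time $\ep$ is at most $C\ep^{-d}$. By reversibility, the semigroup $P^O$ killed outside an open set $O\subset D$ satisfies
\begin{equation}\label{heat}
|P^O_tf(x)|\leqslant C\ep^{-d}e^{U(x)/\ep}\|P^O_{t-\ep}f\|_{L^1(\mu)},\qquad t\geqslant\ep.
\end{equation}

\begin{lem}\label{relax}
Let $a>h_{j+1}$ and $t\geqslant e^{a/\ep}$. Then $\PP_x(\tau\wedge\tau_{b^j}>t)\leqslant e^{-1/\ep^2}$ for all $x\in D$. If $j=1$, we also have $\|P_t(f-\nu(f))\|_\infty\leqslant e^{-1/\ep^2}\|f\|_\infty$ for all bounded $f$.
\end{lem}

\begin{proof}
Fix $\eta>0$. We may shrink the balls as much as we like. By Lemma~\ref{land}(a), each $x\in\overline D$ lies in a smooth bounded connected open set $O_x\subset\R^d$ on which $U\leqslant U(x)+h_{j+1}+\eta$, and which contains either a ball outside $\overline D$ or one of $b_1,\dots,b_j$. Let $f\in H^1_0(D)$, extended by $0$, satisfy $\int_{b_l}f\,\dd x=0$ for all $l\leqslant j$. Poincar\'e's inequality gives $\int_{O_x}f^2\dd x\leqslant C_x\int_{O_x}|\nabla f|^2\dd x$. Covering $\overline D$ by finitely many neighborhoods on which $U\geqslant U(x)-\eta$, we get
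\[
\int f^2\dd\mu\leqslant C_\eta\,e^{(h_{j+1}+2\eta)/\ep}\int|\nabla f|^2\dd\mu.
\]
Hence the first Dirichlet eigenvalue of $-\mathcal L$ in $D\setminus b^j$ is at least $e^{-(h_{j+1}+3\eta)/\ep}$. For $j=1$, the min-max principle gives the same bound on the second eigenvalue in $D$. The density of $\nu$ with respect to $\mu$ is a first eigenfunction, so $f-\nu(f)$ is orthogonal to it. Both claims now follow from \eqref{heat} when $3\eta<a-h_{j+1}$.
\end{proof}

\begin{lem}\label{valley}
Let $0<u<u'<h_l$ and $0\leqslant a<u'$. From any $x\in W_l(u)$, the probability to leave $W_l(u')$ before time $e^{a/\ep}$ is at most $e^{-(u'-u\vee a)/(3\ep)}$.
\end{lem}

\begin{proof}
Normalize $U(m_l)=0$. Take $u_1$ slightly above $u$, $u_2$ slightly below $u'$, and $\eta>0$ small. We may assume that $u_1$ and $u'$ are regular values. Let $\sigma$ be the exit time from $W_l(u')$, $\beta=e^{-a/\ep}$ and $v(x)=\E_xe^{-\beta\sigma}$. The function $v$ minimizes $\int_{W_l(u')}(\ep|\nabla v|^2+\beta v^2)\dd\mu$ among functions equal to $1$ on the boundary. A competitor that vanishes on $\{U\leqslant u_2\}$ shows that the minimum is $O(e^{-u_2/\ep})$. If $b$ is a ball around $m_l$ on which $U\leqslant\eta$, Poincar\'e's inequality gives
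\[
\int_{W_l(u_1)}v^2\dd x=O\Big(\int_{W_l(u_1)}|\nabla v|^2\dd x+\int_bv^2\dd x\Big)
=O\big(\ep^{-1}e^{(u_1-u_2)/\ep}+e^{(a+\eta-u_2)/\ep}\big).
\]
From $x\in W_l(u)$, the probability to leave $W_l(u_1)$ before time $\ep$ is $e^{-c'/\ep^2}$ at most, for some $c'>0$. The Markov property at time $\ep$ then yields $v(x)\leqslant e^{-c'/\ep^2}+C\ep^{-d}\int_{W_l(u_1)}v\,\dd y$. We conclude by the Cauchy-Schwarz inequality and $\PP_x(\sigma\leqslant1/\beta)\leqslant e\,v(x)$.
\end{proof}

\begin{lem}\label{good}
Let $O_l$ be a neighborhood of $m_l$ for each $l$. There is $c>0$, depending on these neighborhoods, such that for $t$ of scale $j$ and $t'\in[t/2,t]$, each of the following holds with $\PP_x$-probability at least $1-e^{-c/\ep}$:
\begin{enumerate}
\item[(a)] if $x\in G_j$, the path stays in $A_j$ up to time $t$;
\item[(b)] if $x\in A_j$, the path stays up to time $t$ in the valley $W_l(h_j)$, $l\leqslant j$, that contains $x$;
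\item[(c)] either $\tau\leqslant\ep t/2$, or $\tau>t'$ and $X_{t'}\in\bigcup_{l\leqslant j}O_l$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $t\leqslant e^{(h_j-3g/4)/\ep}$, (a) and (b) follow from Lemma~\ref{valley}. For (c), choose $\eta>0$ such that $U\geqslant U(m_l)+2\eta$ on $W_l(h_l)\setminus O_l$, and balls such that $U\leqslant U(m_l)+\eta$ on $b_l$. By Lemma~\ref{relax}, the particle dies or hits some $b_l$, $l\leqslant j$, before time $\ep t/2$, except with probability $e^{-1/\ep^2}$. From $b_l$ it stays in $W_l(h_j)$, by (b). By \eqref{heat}, the probability that it does so and is outside $O_l$ at time $t'$ is at most $C\ep^{-d}e^{-\eta/\ep}$.
\end{proof}

Lemmas~\ref{relax} and~\ref{good}, applied with $j=1$ and $x=m_1$, show that $\nu(b_1)\to1$ for every ball $b_1$.

We shall use several times the following \emph{first entrance bound}. Consider a Markov chain whose state space is divided into finitely many cells. Suppose that, from any point of the cell $z$, the probability of making a step from $z$ to $z'$ before a given horizon is at most $q(z,z')$. Then the probability of reaching a given cell before the horizon is at most the sum of $\prod_kq(z_{k-1},z_k)$ over the self-avoiding paths leading to it. To see this, link each visited cell to the cell from which it was first entered, and apply the Markov property at the first entrance times.

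\begin{lem}\label{FWlem}
Let $\delta>0$ be small. If the balls and $a>0$ are small enough, then for $t=e^{a/\ep}$, $x\in b_l$ and $k\neq l$,
\[
e^{-(V(m_l,m_k)+\delta)/\ep}\leqslant\PP_x\big(\tau_{b_k}\leqslant\tau\wedge\tfrac t2\big)\leqslant\PP_x\big(\tau_{b_k}\leqslant\tau\wedge t^2\big)\leqslant e^{-(V(m_l,m_k)-\delta)/\ep}.
\]
The same holds with $b_k$ and $m_k$ replaced by $\partial D$. The probability to leave $W_l(h_l-\delta)$ before time $t^2$ is at most $e^{-(h_l-3\delta)/\ep}$.
\end{lem}

\begin{proof}
The lower bounds follow from the Freidlin-Wentzell lower bound on a fixed time interval. For the upper bounds we use \cite[Chapter 6, Lemma 2.1]{FW}. It states that, for any $\gamma>0$, the chain of successive visits to suitable small neighborhoods of the critical points, stopped on the boundary, goes from $z$ to $z'$ in one step with probability at most $e^{-(V(z,z')-\gamma)/\ep}$. Each step lasts at least a fixed time with probability at least $1/2$. So the mean number of steps before time $t^2$ is $O(t^2)$. The first entrance bound and the triangle inequality for $V$ give the claim, when $a$ and $\gamma$ are small. For the last statement, apply the same argument in $W_l(u)$, for a regular level $u\in(h_l-2\delta,h_l-\delta)$, and use \eqref{sym}.
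\end{proof}

\begin{lem}\label{hit}
Let $\delta>0$ and $j\geqslant2$. If the balls are small enough, then for all $x\in b_j$,
\[
e^{-(\rho_j+\delta)/\ep}\leqslant\PP_x(\tau_{b^{j-1}}<\tau)\leqslant e^{-(\rho_j-\delta)/\ep}.
\]
\end{lem}

\begin{proof}
Take $t$ as in Lemma~\ref{FWlem}, so that it is of scale $n$. Observe $X$ at those multiples of $t$ at which it is dead or in $b^n$. By Lemma~\ref{good}(c), a step of this chain lasts more than $t^2$ with a super-exponentially small probability. By Lemmas~\ref{good} and~\ref{FWlem}, the steps from $b_l$ to $b_k$ and to death have probabilities $e^{-V(m_l,m_k)/\ep}$ and $e^{-V(m_l,\partial D)/\ep}$, up to factors $e^{\pm2\delta/\ep}$. A particle that hits $b^{j-1}$ is later observed there with probability at least $1/2$.

By \cite[Chapter 6, Lemma 3.3]{FW}, if the probabilities of the steps between distinct cells are within a factor $\lambda$ of those of a finite chain, then the absorption probabilities are within a factor $\lambda^C$ of those of that chain. As $\delta$ is arbitrary, it suffices to study the chain on $\mathcal M\cup\{\partial D\}$ with steps $p(m,z)=e^{-V(m,z)/\ep}$ for $z\neq m$.

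By \eqref{sym} this chain is reversible, with conductances $e^{-(U(m)+V(m,z))/\ep}$. By Lemma~\ref{land}(b), the effective resistance between $m$ and $\partial D$ is of order $e^{\Phi(m,\partial D)/\ep}$: use the best path for the upper bound and a cut for the lower bound. So the mean number $\mathsf g$ of visits to $m$, starting from $m$, is of order $e^{H(m)/\ep}$. With $p=p(m,m')$, the probability of ever making the step $m\to m'$ lies between $p/(p+1/\mathsf g)$ and $1\wedge\mathsf gp$. It is thus of order $e^{-(V(m,m')-H(m))_+/\ep}$. Following an optimal sequence in \eqref{rho} gives the lower bound, and the first entrance bound gives the upper bound.
\end{proof}

\subsection{Takeover by the deep wells}

We call \emph{life} the path of a label $i\in\{1,\dots,N\}$ between two consecutive deaths, and number the lives of a label from $0$. The initial lives are independent killed diffusions. Set $\alpha=1/200$ and
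\[
Z_j(\x)=\#\{i:x_i\in G_j\},\qquad \G_j=\{\x:Z_j(\x)\geqslant(1-\alpha)N\}.
\]

\begin{lem}\label{bdry}
There are $c,a_0>0$ such that, for $t$ of scale $n$ with $t\leqslant e^{a_0/\ep}$, all $N\geqslant 2$ and all $\x\in D^N$, we have $\PP_\x(Z_n(\X_t)<cN)\leqslant e^{-cN/\ep}$.
\end{lem}

\begin{proof}
Let $\xi$ be smooth, positive in $D$, and equal to the distance to $\partial D$ near the boundary. There, $\mathcal L\xi\geqslant c$ by Assumption~\ref{A1}. Hence $\mathcal L\xi+\omega\xi\geqslant c$ on $D$, for some constant $\omega>0$. The process $S_s=\sum_i\xi(X^i_s)$ only jumps upwards. It\^o's formula gives $e^\omega S_1\geqslant cN+M_1$, where $M$ is a continuous martingale with $\langle M\rangle_1\leqslant CN\ep$. So, except with probability $e^{-cN/\ep}$, at least $cN$ particles lie at time $1$ in a fixed compact set $\mathcal K\subset D$.

For small $c_0>0$, the function $w=e^{-c_0\xi/\ep}$ satisfies
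\[
\mathcal Lw=c_0\ep^{-1}w\,(c_0|\nabla\xi|^2-\mathcal L\xi)\leqslant e^{-c/\ep}\quad\text{on }D.
\]
Thus $\PP_x(\tau\leqslant t)\leqslant w(x)+te^{-c/\ep}$, which is exponentially small on $\mathcal K$ if $a_0$ is small. By Lemma~\ref{good}(c), each particle that is in $\mathcal K$ at time $1$ survives and is in $G_n$ at time $t$ with probability at least $1-e^{-c/\ep}$. These events are independent. The probability that half of them fail is at most $2^Ne^{-cN/\ep}$.
\end{proof}

\begin{lem}\label{growth}
Let $t$ be of scale $j$, $N\geqslant2$ and $Z_j(\x)=k\geqslant1$. Under $\PP_\x$:
\begin{enumerate}
\item[(i)] with probability at least $1-e^{-ck/\ep}$, at least $(1-\alpha/2)k$ particles stay in $A_j$ during $[0,t]$;
\item[(ii)] $\PP(X^i_t\notin G_j)\leqslant Ce^{-ck/(N\ep)}$ for every $i$;
\item[(iii)] $\PP\big(Z_j(\X_t)<2k\wedge(1-\alpha)N\big)\leqslant e^{-9k}$, and if $k\geqslant N/1000$ then $\PP(\X_t\notin\G_j)\leqslant e^{-cN/\ep}$;
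\item[(iv)] if $\x\in\G_j$, more than $N/25$ deaths occur in $[0,t]$ with probability at most $Ce^{-cN}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a life born at time $s$ \emph{good} if it has the properties (a) and (b) of Lemma~\ref{good} on $[s,t]$ and, when $s\leqslant t/2$, the property (c) with $O_l=B_l$ and $t'=t-s$. Whatever its time and place of birth, a life is good with probability at least $1-p$, where $p=e^{-c/\ep}$. Its law can thus be written $(1-p)\mathsf Q+p\,\mathsf R$, with $\mathsf Q$ carried by good paths.

We construct the FV process by attaching to the life $\ell$ of the label $i$ a coin, which shows heads with probability $1-p$ and then selects $\mathsf Q$. For $\ell\geqslant1$ we also attach the uniform label $I_{i,\ell}\neq i$ on which this life is born. All coins and all choices are independent. The point is that heads guarantee a good life, wherever and whenever it is born.

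Call \emph{anchor} a label that starts in $G_j$ and whose coin $0$ shows heads. Anchors stay in $A_j$, and are in $G_j$ at time $t$. There are at least $(1-\alpha/2)k$ of them, except with probability $2^kp^{\alpha k/2}$. This proves (i). We now condition on such a set of anchors.

Let $K=\lfloor1/\ep\rfloor$. Say that a label starting outside $G_j$ \emph{succeeds} if its coins $0,\dots,K$ show heads and one of $I_{i,1},\dots,I_{i,K}$ is an anchor. A good life born on an anchor lasts until time $t$. So one of the lives $0,\dots,K$ of a successful label lasts more than $\ep t/2$ or reaches time $t$. The first such life is born before time $K\ep t/2\leqslant t/2$, and is therefore in $G_j$ at time $t$. The $N-k$ labels concerned succeed independently, with probability
\[
q\geqslant(1-p)^{K+1}\big(1-e^{-Kk/(2N)}\big).
\]
This gives (ii). If $k\geqslant N/1000$, then $1-q\leqslant e^{-c/\ep}$. More than $\alpha N/2$ labels then fail with probability at most $2^Ne^{-c\alpha N/(2\ep)}$, and otherwise $\X_t\in\G_j$. If $k<N/1000$, the mean number of successes is at least $(N\wedge Kk)/10\geqslant100k$. By Chernoff's bound it is below $2k$ with probability at most $e^{-12k}$. This proves (iii).

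If $\x\in\G_j$, at most $N/100$ labels are not anchors. The number of deaths of such a label is at most the first $\ell\geqslant1$ for which $I_{i,\ell}$ is an anchor and the coin $\ell$ shows heads. These are independent geometric variables with success probability at least $3/4$, and (iv) follows from Chernoff's bound.
\end{proof}

Cutting time into intervals of scale $j$, we deduce from (i) and (iii) that $\G_j$ is \emph{persistent}: if $\x\in\G_j$ and $t\geqslant e^{s/\ep}$ for a fixed $s>h_{j+1}$, then
\begin{equation}\label{persist}
\PP_\x\Big(\X_t\in\G_j,\text{ and }\#\{i:X^i_r\in A_j\}\geqslant N/2\text{ for all }r\leqslant t\Big)\geqslant1-te^{-cN/\ep}.
\end{equation}

\subsection{A first moment bound for lineages}

Branching could help the population to reach a remote set. The next lemma shows that, as long as some particles are safe, it helps only by a constant factor. The \emph{descendants} of a set $I$ of labels are the initial lives of these labels and, recursively, the lives born on descendants.

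\begin{lem}\label{lineage}
Let $b,A\subset D$ be compact and $0\leqslant t_0\leqslant t_1$. Assume that $\PP_x(\tau\leqslant t_1)\leqslant1/4$ for $x\in A$. Let $k\geqslant2$, and let $\zeta$ be the first time at which fewer than $k$ particles are in $A$. Let $\sigma$ be the first time at which a descendant of $I$ is in $b$. Then, conditionally on the initial lives of the labels outside $I$,
\[
\PP_\x(t_0\leqslant\sigma\leqslant t_1,\ \sigma<\zeta)\leqslant e^{4N/k}\sum_{i\in I}\PP_{x_i}(t_0\leqslant\tau_b\leqslant t_1,\ \tau_b<\tau).
\]
\end{lem}

\begin{proof}
Set $\kappa=4/k$ and
\[
f(s,x)=\PP_x(t_0\leqslant s+\tau_b\leqslant t_1,\ \tau_b<\tau),\qquad w(s,x)=1+\kappa\,\PP_x(s+\tau\leqslant t_1).
\]
At time $s$, let $f_i=f(s,X^i_s)$ if the current life of $i$ is a descendant of $I$, and $f_i=0$ otherwise. Let $w_i=w(s,X^i_s)$, except during a life on which we have conditioned. For such a life, $w_i=1+\kappa$ if it ends by time $t_1$, and $w_i=1$ otherwise. Consider
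\[
F_s=\sum_if_i\prod_{l\neq i}w_l.
\]
Between deaths and up to $\sigma\wedge t_1$, each term is a product of independent bounded martingales.

Suppose that $i$ dies at a time $s\leqslant\sigma\wedge\zeta\wedge t_1$. Before its jump, $f_i=0$ and $w_i=1+\kappa$. Thus $F=(1+\kappa)\Sigma$, where $\Sigma=\sum_{j\neq i}\Sigma_j$ and $\Sigma_j=f_j\prod_{l\neq i,j}w_l$. If $i$ jumps onto $j$, then $F$ becomes $w(s,X^j_s)\Sigma+w_j\Sigma_j$. For at least $k$ values of $j$ we have $w(s,X^j_s)\leqslant1+\kappa/4$. The average over $j$ is therefore at most
\[
\Big(1+\kappa-\frac{3k\kappa/4-(1+\kappa)}{N-1}\Big)\Sigma\leqslant(1+\kappa)\Sigma,
\]
because $3k\kappa/4=3\geqslant1+\kappa$. Since the process does not explode, Fatou's lemma shows that $F$, stopped at $\sigma\wedge\zeta\wedge t_1$, is a nonnegative supermartingale. Its final value is at least $1$ on the event under consideration, and $F_0\leqslant(1+\kappa)^N\sum_{i\in I}f(0,x_i)$.
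\end{proof}

\section{Proofs of the main theorems}\label{proofs}

It is enough to treat small $\delta$, and to prove the bounds with $\delta$ replaced by a multiple of $\delta$. We take $N\geqslant N_0$, where $N_0$ is increased finitely many times in terms of $\Gamma$ and of the constants $c,C$ of Section~\ref{prelim}. In particular $N_0$ does not depend on $\delta$.

\subsection{Long time convergence}

We first bring the population to the deepest well. Set $t_*=e^{5\delta/\ep}\,T\ln N$.

\begin{prop}\label{enter}
For all $\x\in D^N$ and all integers $\ell\geqslant1$,
\[
\PP_\x(\X_{\ell t_*}\notin\G_1)\leqslant N^{-2\ell}+\ell t_*e^{-cN/\ep}.
\]
\end{prop}

\begin{proof}
Suppose that $Z_j(\x)=k\geqslant1$. By Lemma~\ref{growth}(iii), the process enters $\G_j$ within $\lceil\log_2N\rceil$ time intervals of scale $j$, except with probability
\begin{equation}\label{double}
\sum_{i\geqslant0}e^{-9\cdot2^ik}\leqslant e^{-k}.
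\end{equation}
Together with Lemma~\ref{bdry}, this shows that from any $\x$ the process enters $\G_n$ before time $e^{2\delta/\ep}\ln N$, except with probability $2e^{-cN}\leqslant N^{-3}$.

Now let $j\geqslant2$ and start from $\G_j$. The time $t_j=e^{(h_j+\delta)/\ep}$ is of scale $j-1$. We claim that a diffusion started in $G_j$ is alive and in $G_{j-1}$ at time $t_j$ with probability at least $q=e^{-(\rho_j+2\delta)/\ep}$. From $G_{j-1}$ this follows from Lemma~\ref{good}. From $B_j$, the particle hits $b_j$ with probability at least $1/2$, by Lemma~\ref{good}, and then hits $b^{j-1}$ with the probability given in Lemma~\ref{hit}. By Lemma~\ref{relax}, requiring this to happen before $t_j/2$ removes a probability at most $e^{-1/\ep^2}$. Lemma~\ref{good} then proves the claim.

Hence $Z_{j-1}(\X_{t_j})$ dominates a binomial variable $\mathsf k$ with parameters $\lceil(1-\alpha)N\rceil$ and $q$. Call \emph{round} a period of length $(1+\lceil\log_2N\rceil)t_j$. By \eqref{double}, a round that starts in $\G_j$ fails to visit $\G_{j-1}$ with probability at most $\E e^{-\mathsf k}\leqslant e^{-Nq/2}$. Run $R=\lceil6\ln N/(Nq)\rceil$ rounds. Both $R$ and their total duration are at most $Ne^{(\Gamma+1)/\ep}$. By \eqref{persist}, they all fail with probability at most
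\[
N^{-3}+N^2e^{(2\Gamma+2-cN)/\ep}\leqslant2N^{-3}.
\]
Distinguishing $N\leqslant q^{-2}$ and $N>q^{-2}$, we see that $R\leqslant C+C/(\ep Nq)$. So the rounds last at most
\[
Ct_j\Big(1+\frac1{\ep Nq}\Big)\ln N\leqslant e^{4\delta/\ep}\,T\ln N.
\]

We apply this for $j=n,\dots,2$. From any initial condition, the process visits $\G_1$ before time $t_*/2$, except with probability $2nN^{-3}\leqslant N^{-2}$. Repeating this $\ell$ times, and using \eqref{persist} after the first visit, we get the result.
\end{proof}

Taking $\ell=\lceil N/\ep\rceil$ and integrating against $\nu^N$ gives
\begin{equation}\label{stat}
\nu^N(\G_1^c)\leqslant e^{-cN/\ep}.
\end{equation}

Next we couple two systems started in $\G_1$. In the rest of this subsection and in the next one, $t=e^{(h_2+\delta)/\ep}$, which is of scale $1$. By Lemma~\ref{relax}, the measures $\delta_xP_t$ and $P_t1(x)\,\nu$ differ by at most $e^{-1/\ep^2}$. We can therefore realize the killed diffusion on $[0,t]$ started at $x$ as a measurable function $\Xi(x,\omega,Y)$, where $\omega$ is uniform on $[0,1]$ and $Y\sim\nu$ is independent of $\omega$, in such a way that
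\begin{equation}\label{regen}
\sup_{x\in D}\PP\big(\Xi(x,\omega,Y)\text{ survives and does not end at }Y\big)\leqslant e^{-1/\ep^2}.
\end{equation}
Write $u(\x,\x')=\#\{i:x_i\neq x'_i\}$.

\begin{lem}\label{couple}
For $\x,\x'\in\G_1$, there are a coupling $(\X,\X')$ of the FV processes started at $\x$ and $\x'$, and an event $\mathcal H$ with $\PP(\mathcal H^c)\leqslant Ce^{-cN}$, such that $\X_{2t},\X'_{2t}\in\G_1$ on $\mathcal H$ and
\[
\E\big[u(\X_{2t},\X'_{2t})\mathbf 1_{\mathcal H}\big]\leqslant\tfrac14u(\x,\x').
\]
\end{lem}

\begin{proof}
Let the two systems use the same choices $I_{i,\ell}$, and the same independent random maps to produce the life $\ell$ of the label $i$ from its birthplace. At time $t$, we discard the future of the current lives. The label $i$ then follows $\Xi(\cdot,\omega_i,Y_i)$ from its current position until its next death, with fresh independent pairs $(\omega_i,Y_i)$ common to both systems. By the Markov property, each system is a FV process on $[0,2t]$. Let $\mathcal H$ be the event that both systems are in $\G_1$ at time $2t$, and that $\X$ has at most $2N/25$ deaths. Lemma~\ref{growth}(iii) and (iv) bound $\PP(\mathcal H^c)$.

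Let $u=u(\x,\x')$. Declare \emph{marked} the $u$ labels with $x_i\neq x'_i$, and mark forever any label that jumps onto a marked one. An unmarked label has the same trajectory in both systems. When it dies, its next choice has not yet been used in either system. So it becomes marked with conditional probability equal to the number of marked labels divided by $N-1$. After at most $2N/25$ such deaths, the mean number of marked labels is at most
\[
u\Big(1+\frac1{N-1}\Big)^{2N/25}\leqslant1.2\,u.
\]
The newly marked labels thus contribute at most $0.2\,u$ to the expectation in the statement.

In each system, a given label is in $G_1$ at time $t$ by Lemma~\ref{growth}(ii), then survives until $2t$ by Lemma~\ref{good}(b), and ends at $Y_i$ by \eqref{regen}, all this with probability at least $1-e^{-c/\ep}$. So the initially marked labels contribute at most $2e^{-c/\ep}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, point 1]
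Run two FV processes with arbitrary initial conditions independently up to time $t_*$, and then apply Lemma~\ref{couple} $\ell=\lceil2\ln N\rceil$ times. This takes a time less than $2t_*$. By Proposition~\ref{enter}, the two systems then differ with probability at most
\[
2\big(N^{-2}+t_*e^{-cN/\ep}\big)+C\ell e^{-cN}+N4^{-\ell}\leqslant1/N.
\]
The function $s\mapsto\sup_{\x,\x'}\|\delta_\x P^N_s-\delta_{\x'}P^N_s\|_{TV}$ is non-increasing and submultiplicative. It is therefore at most
\[
N^{-\lfloor s/(2t_*)\rfloor}\leqslant N\exp\big(-s/(2e^{5\delta/\ep}T)\big).\qedhere
\]
\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix a small $\delta$ and let $\X$ be stationary. By \eqref{stat} and Lemma~\ref{growth}(ii), each particle is in $G_1$ with probability at least $1-e^{-c/\ep}$. Build the initial lives with the maps $\Xi(\cdot,\omega_i,Y_i)$. By Lemma~\ref{good}(b) and \eqref{regen}, we have $X^i_t=Y_i$ with probability at least $1-e^{-c/\ep}$. The $Y_i$ are independent with law $\nu$, which proves the first bound.

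For the second bound we use \cite[Theorem 1]{V14}. For a deterministic initial condition with empirical measure $\pi$, and for bounded $f\geqslant0$, it gives
\[
\E\Big|\pi^N(\X_t)(f)-\frac{\pi(P_tf)}{\pi(P_t1)}\Big|\leqslant\frac{2(1+\sqrt2)\|f\|_\infty}{\sqrt N\,\pi(P_t1)}.
\]
On $\G_1$ we have $\pi(P_t1)\geqslant0.99$, by Lemma~\ref{good}(b). Splitting a general $f$ with $|f|\leqslant1$ into its positive and negative parts, we get the bound $9.8/\sqrt N$. Next, the function $\varphi=P_t(f-\nu(f))$ satisfies $\nu(\varphi)=0$ and $\|\varphi\|_\infty\leqslant e^{-1/\ep^2}$, and
\[
\frac{\pi(P_tf)}{\pi(P_t1)}-\nu(f)=\frac{\pi(\varphi)-\nu(\varphi)}{\pi(P_t1)}.
\]
By stationarity, $\Delta=\sup_{|f|\leqslant1}\E|\pi^N(\X_0)(f)-\nu(f)|$ therefore satisfies
\[
\Delta\leqslant9.8/\sqrt N+2e^{-1/\ep^2}\Delta+2\nu^N(\G_1^c).
\]
With \eqref{stat}, this gives $\Delta\leqslant10/\sqrt N$.
\end{proof}

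\subsection{Lower bound on the mixing time}

\begin{proof}[Proof of Theorem~\ref{thm1}, point 2]
Take the balls of Lemma~\ref{hit} and set $t=e^{-4\delta/\ep}T$. Theorem~\ref{thm2} gives $\nu^{N,1}(b_1)\to1$, uniformly in $N$. It thus suffices to find an initial condition from which $X^1$ avoids $b_1$ up to time $t$, with probability tending to $1$ uniformly in $N$.

If $n=1$, then $t\to0$, and any fixed point of $D\setminus b_1$ will do. If $n\geqslant2$ and $t\leqslant e^{(h_2-\delta)/\ep}$, start all particles at $m_2$ and apply Lemma~\ref{valley}.

Otherwise we have $t\leqslant2e^{(\Gamma-4\delta)/\ep}/N$. Start all particles at a minimum $m_j$ such that $h_j+\rho_j=\Gamma$. Let $t_0=e^{(h_j-\delta)/\ep}$, so that $t_0\leqslant t$, and let $b=b^{j-1}$. Let $\sigma$ be the first time at which some particle is in $b$, and $\zeta$ the first time at which fewer than $N/2$ particles are in $A_j$. By \eqref{persist}, $\PP(\zeta\leqslant t)\leqslant Ce^{(\Gamma-cN)/\ep}\to0$. By Lemma~\ref{valley}, $\PP_x(\tau\leqslant2t_0)\leqslant1/4$ on $A_j$.

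A diffusion for which $t_0\leqslant\tau_b<\tau$ either avoids $b^j$ until time $t_0$, or hits $b_j$ before $b$. Lemmas~\ref{relax} and~\ref{hit} thus give
\[
\sup_{x\in D}\PP_x(t_0\leqslant\tau_b<\tau)\leqslant e^{-1/\ep^2}+e^{-(\rho_j-\delta)/\ep}\leqslant2e^{-(\rho_j-\delta)/\ep}.
\]
We use the Markov property at time $\ell t_0$, and Lemma~\ref{lineage} with $I$ the set of all labels, $k=\lceil N/2\rceil$ and $t_1=2t_0$. For every integer $\ell\geqslant0$, this gives
\[
\PP\big((\ell+1)t_0\leqslant\sigma\leqslant(\ell+2)t_0,\ \sigma<\zeta\big)\leqslant2e^8Ne^{-(\rho_j-\delta)/\ep}.
\]
The same bound holds for the interval $[0,t_0]$, by Lemmas~\ref{lineage} and~\ref{hit}, since all particles start at $m_j$. Summing,
\[
\PP(\sigma\leqslant t,\ \sigma<\zeta)\leqslant C\,\frac t{t_0}\,Ne^{-(\rho_j-\delta)/\ep}\leqslant Ce^{-2\delta/\ep}.\qedhere
\]
\end{proof}

\section{Establishing the selection rule}\label{selection}

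We now prove Theorem~\ref{thm3}. In this section $N\geqslant N_1$ is fixed, and constants may depend on it. Under Assumption~\ref{A2}, we have $h(m)=H(m)<V(m,m')$ for $m\neq m'$. Moreover $V(m,\partial D)=h(m)$, by Lemma~\ref{land}(b).

Fix a small $\delta>0$. Take the balls and the time $t=e^{a/\ep}$ from Lemma~\ref{FWlem}, with $a\leqslant\delta$ small. We write $b_m$ for the ball centered at $m$, and $x\lesssim y$ when $x\leqslant e^{C\delta/\ep}y$, with $C$ independent of $\delta$. For $\z\in\mathcal M^N$, call $b_\z=\prod_ib_{z_i}$ a \emph{cell}. It is \emph{pure} if all $z_i$ are equal, and \emph{mixed} otherwise.

Apply Lemmas~\ref{bdry}, \ref{growth}(ii) and~\ref{good} on three successive intervals of length $t/3$. They show that, from any initial condition, $\X_t$ is in a cell except with exponentially small probability. In particular $\nu^N$ gives a mass $1-o(1)$ to the cells. We observe $\X$ at those multiples of $t$ at which it is in a cell. A step of this chain lasts more than $t^2$ with a super-exponentially small probability, which we neglect. Let $p(\z,\z')$ be the probability of a step to $b_{\z'}$ from a point of $b_\z$. All our bounds are uniform in this point. Set
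\[
\underline h(\z)=\min_ih(z_i),\qquad \Psi(\z)=\sum_ih(z_i)-\underline h(\z).
\]

\begin{lem}\label{step}
Let $\z\neq\z'$.
\begin{enumerate}
\item[(a)] If $\z'$ differs from $\z$ only at the label $i$, then $p(\z,\z')\gtrsim e^{-V(z_i,z'_i)/\ep}$. If moreover $z'_i=z_l$ for some $l$, then $p(\z,\z')\gtrsim e^{-h(z_i)/\ep}$.
\item[(b)] Fix $m'\in\mathcal M$ and let $R(\z)=\min_i\rho(z_i,m')$. Then
\[
p(\z,\z')\lesssim\exp\Big(-\frac1\ep\Big[\underline h(\z)+\big(R(\z)-R(\z')\big)_++\big(\Psi(\z)-\Psi(\z')\big)_+\Big]\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{good}, with probability at least $1/2$ the labels other than $i$ stay in $A_n$, each in its own valley, and end in their own balls at time $t$. Independently, with the probability given by Lemma~\ref{FWlem}, the label $i$ reaches $b_{z'_i}$ before time $t/2$ in the first case, and dies before $t/2$ in the second. In the second case it jumps onto $l$ with probability $1/(N-1)$. Lemma~\ref{good} then brings it to $b_{z'_i}$ at time $t$.

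(b) For $m=m_l$, write $W(m)=W_l(h_l-\delta)$. Let $\Lambda$ be the set of labels $i$ whose initial life leaves $W(z_i)$ before time $t^2$. If the step leads to $\z'$, then $\Lambda$ contains all $i$ with $z_i\neq z'_i$. For any set $L$ that contains these labels,
\[
\Psi(\z)-\Psi(\z')=\Big[\sum_{i\in L}h(z_i)-\underline h(\z)\Big]-\Big[\sum_{i\in L}h(z'_i)-\underline h(\z')\Big].
\]
Each bracket is at least $(|L|-1)h_n$, so that
\begin{equation}\label{pot}
\sum_{i\in L}h(z_i)\geqslant\underline h(\z)+\big(\Psi(\z)-\Psi(\z')\big)_++(|L|-1)h_n.
\end{equation}
By Lemma~\ref{FWlem} and independence, $\PP(\Lambda=L)\lesssim\exp(-\sum_{i\in L}h(z_i)/\ep)$. This gives the required bound on the event $\{\Lambda=L\}$ when $R(\z)-R(\z')\leqslant(|L|-1)h_n$.

Otherwise $(|L|-1)h_n<\max\rho$, so that $|L|\leqslant N-2$ by the choice of $N_1$. At least two particles then stay in $A=\bigcup_m\overline{W(m)}$ up to time $t^2$, and $\PP_x(\tau\leqslant t^2)\leqslant1/4$ on $A$ by Lemma~\ref{valley}. Let $y$ be an entry of $\z'$ with $\rho(y,m')=R(\z')$. Since $R(\z')<R(\z)$, it is not an entry of $\z$. Some descendant of some label $i$ must reach $b_y$. We condition on the initial lives of the other labels, and apply Lemma~\ref{lineage} with $I=\{i\}$, $k=2$, $t_0=0$ and $t_1=t^2$. Together with Lemma~\ref{FWlem}, this shows that the probability of this event and of $\{\Lambda=L\}$ is
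\[
\lesssim\exp\Big(-\frac1\ep\Big[V(z_i,y)+\sum_{l\in L\setminus\{i\}}h(z_l)\Big]\Big).
\]
By \eqref{rho}, $V(z_i,y)\geqslant h(z_i)+R(\z)-R(\z')$. We conclude with \eqref{pot}, applied to $L\cup\{i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step 1: mixed cells.} By Lemma~\ref{step}, the probability of leaving a mixed cell $b_\z$ in one step is $e^{-\underline h(\z)/\ep}$, up to factors $e^{\pm C\delta/\ep}$. So the bounds of that lemma, multiplied by $e^{\underline h(\z)/\ep}$, apply to the law of the next cell visited. Let $m$ be the deepest entry of $\z$. With probability $\gtrsim1$, the next changes of cell move the other labels to $m$ one at a time, the shallowest first. Hence the mean number of changes before a pure cell is reached is $\lesssim1$.

The observed chain preserves the restriction of $\nu^N$ to the cells. In stationarity, the passages from $b_\z$ to $b_m^N$ just described have frequency $\gtrsim\nu^N(b_\z)e^{-\underline h(\z)/\ep}$. They end at distinct entrances into $b_m^N$. The frequency of entrances equals that of exits, which is $\lesssim e^{-h(m)/\ep}$ by Lemma~\ref{step}(b). Thus $\nu^N(b_\z)\lesssim e^{-g/\ep}$. For $\delta$ small, the masses $\varpi(m)=\nu^N(b_m^N)$ therefore add up to $1-o(1)$.

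\emph{Step 2: transitions between pure cells.} For $m\neq m'$, let $r(m,m')$ be the probability that, starting in $b_m^N$, the next observation in a pure cell is in $b_{m'}^N$. Set
\[
S(m,m')=U(m)+h(m)+\rho(m,m'),\qquad \lambda(m,m')=S(m,m')-(N-1)\big(h(m)\wedge h(m')\big).
\]
All terms in \eqref{rho} are positive here. By \eqref{sym}, reversing a sequence in \eqref{rho} changes its cost by $U(m)+h(m)-U(m')-h(m')$. So reversal preserves optimality, and $S$ and $\lambda$ are symmetric.

Along any path of cells from $b_m^N$ to $b_{m'}^N$, the function $R$ decreases in total by $\rho(m,m')$, and $\Psi$ by $(N-1)(h(m)-h(m'))$. Lemma~\ref{step}(b), Step 1 and the first entrance bound give
\begin{equation}\label{rate}
r(m,m')\lesssim e^{-[h(m)+\rho(m,m')+(N-1)(h(m)-h(m'))_+]/\ep}=e^{-[\lambda(m,m')-E(m)]/\ep}.
\end{equation}

Call $(m,m')$ \emph{direct} if some optimal sequence for $\rho(m,m')$ has all its intermediate wells shallower than both $m$ and $m'$. For such a pair, \eqref{rate} is also a lower bound. Indeed, let one label follow this sequence while the others stay at $m$. In the intermediate wells it is the shallowest label, so by Lemma~\ref{step}(a) this has probability $\gtrsim e^{-[h(m)+\rho(m,m')]/\ep}$. The $N-1$ other labels then join it one by one, each with probability $\gtrsim e^{-(h(m)-h(m'))_+/\ep}$.

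\emph{Step 3: balance of fluxes.} Let $\mathcal S$ be a nonempty proper subset of $\mathcal M$. Among the pairs $m\in\mathcal S$, $m'\notin\mathcal S$ that minimize $\lambda$, choose one that has an optimal sequence with the fewest terms. This pair is direct. Otherwise the sequence has an intermediate well $y$ with $h(y)>h(m)\wedge h(m')$. We have $S(m,y)\leqslant S(m,m')$ and, by reversal, $S(y,m')\leqslant S(m,m')$. So $\lambda(m,y)$ and $\lambda(y,m')$ are both at most $\lambda(m,m')$. One of these two pairs goes from $\mathcal S$ to its complement, and it has a shorter optimal sequence, which is a contradiction.

The chain induced on the pure cells preserves the restriction of $\nu^N$ to them. So the flux out of $\mathcal S$ equals the flux into $\mathcal S$. With $\chi=\varpi e^{E/\ep}$, Step 2 and the symmetry of $\lambda$ yield
\[
\chi(m)\,e^{-\lambda(m,m')/\ep}\lesssim\max_{y\notin\mathcal S}\chi(y)\,e^{-\lambda(m,m')/\ep}.
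\]
Hence $\min_{\mathcal S}\chi\lesssim\max_{\mathcal M\setminus\mathcal S}\chi$. Taking for $\mathcal S$ the wells with the $k$ largest values of $\chi$, for each $k<n$, we get $\max\chi\lesssim\min\chi$. Since $\sum_m\varpi(m)\to1$, it follows that
\[
\big|\ep\ln\varpi(m)+E(m)-\min E\big|\leqslant C\delta.
\]
Finally, stationarity and Lemma~\ref{good} give $\frac12\nu^N(B_j^N)\leqslant\varpi(m_j)\leqslant\nu^N(B_j^N)$. The sets $B_j$ do not depend on $\delta$, and letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
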